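\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Arbitrarily strong deceleration in a time-dependent stadium billiard with elastic collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a stadium-like billiard whose walls move periodically and reflect the particle elastically, without the fixed boundary approximation. We prove that any volume-preserving rearrangement of phase space can be approximated by the map over one period, even if the walls must move arbitrarily slowly. Hence the average velocity of a monoenergetic ensemble can be reduced by any factor, and kept at the reduced value at the end of each of any given number of periods. For an ensemble of relative energy width $w\ll1$ around the velocity $V_0$, the lowest long-lived plateau is $\frac34(6w)^{1/3}V_0$. For a purely harmonic motion of small amplitude, we prove that the orbits which stay near the stable axial orbit decelerate ensembles that fill the whole table.
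\end{abstract}

\maketitle

A billiard consists of a point particle that moves freely in a closed domain and is reflected by its boundary. The shape of the boundary decides whether the motion is regular, mixed or chaotic \cite{CM}. The stadium is a standard example, since it passes from the integrable rectangle to the fully chaotic table of Bunimovich \cite{Bun} as its two ends are curved.

When the boundary moves, the energy changes at the collisions and may grow without limit. This is Fermi acceleration (FA) \cite{Fermi}. Loskutov, Ryabov and Akinshin conjectured that chaos in the static table is enough to produce it \cite{LRA}. It was later observed in the driven ellipse \cite{Lenz}, and accelerating orbits were constructed in billiards with chaotic dynamics \cite{GT}.

FA can be suppressed by dissipation \cite{LB}, but the nearly rectangular stadium appears to slow particles down without it. Loskutov and Ryabov found that ensembles launched below a resonance velocity $V_r$ lose energy \cite{LR}, and described the billiard as a Maxwell's demon \cite{RL}. Livorati, Loskutov and Leonel \cite{LLL} observed that the average velocity falls to a plateau, attributed this to sticky orbits, and expected the mechanism to extend to other billiards. Later studies measured the plateaus, the transport across $V_r$ and the Lyapunov exponents \cite{Liv14,Pal}. This evidence is numerical, and in Refs.~\cite{LLL,Liv14} it comes from a map in which the wall transfers momentum but does not move. To our knowledge, deceleration has not been proved for the exact dynamics, and it was not known how strong it can be.

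Related results exist for other systems. Cyclic changes of a potential can extract energy from a microcanonical ensemble \cite{MP,VJ,AB}, within the limit set by Gardner's rearrangement bound \cite{Gar}. Kazandjian, Pozzoli and Sigalotti \cite{KPS}, building on Berger and Turaev \cite{BT}, showed that suitable smooth potentials with unrestricted amplitudes approximately produce every rearrangement of a density. Duca, Joly and Turaev controlled a quantum particle by slow deformations of its domain \cite{DJT}. In a classical billiard the force acts only at the collisions, and the dynamics is discontinuous, so those arguments do not apply directly.

In this letter we prove four statements for the exact dynamics. Statement (A) says that conservation of volume is the only constraint on a slowly driven stadium. Statement (B) gives deceleration by an arbitrary factor, and (C) gives the optimal height of the plateau. These three use specially designed periodic motions. Statement (D) proves a weaker deceleration for harmonic motion, and shows that it is caused by the orbits near a stability island.

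The table is the rectangle $|x|\le a/2$, $|y|\le l/2$, with its two sides of length $a$ replaced by outward circular arcs of height $b$ and radius $R=(a^2+4b^2)/8b$. Any $0<b\le a/2$ is allowed. A particle that meets a wall with outward normal $\bm n$ and velocity $\bm B$ leaves with velocity
\begin{equation}
\bm V'=\bm V-2[(\bm V-\bm B)\cdot\bm n]\,\bm n .
\label{law}
\end{equation}
We identify states related by the two mirror symmetries, so that the motion takes place in the quarter $x,y>0$. A state is $z=(\bm r,\bm V)$, its speed is $V$, and $\mu$ is the phase-space volume, which the motion preserves.

Fix any $\delta_0>0$ and any integer $m_0\ge1$. A \emph{drive} is a smooth periodic motion $a(t),l(t),b(t)$ that equals $a,l,b$ near $t=0$ and satisfies
\begin{equation}
|a(t)-a|,\ |l(t)-l|<\delta_0,\qquad 0\le b(t)\le b ,
\label{adm}
\end{equation}
with all time derivatives of orders $1,\dots,m_0$ smaller than $\delta_0$ in absolute value. Thus the walls are as slow as we wish, and only the height of the arcs changes appreciably. For the table of Ref.~\cite{LLL}, with $a=0.5$ and $l=1$, this change is at most $b=0.01$.

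We need a bound on the speed. Extend the velocity of the boundary points to a field $\bm B(\bm r,t)$ whose size and Lipschitz constant are at most $\Lambda$. By Eq.~(\ref{law}), $|\bm V-\bm B|$ is conserved at collisions. Between them it changes at a rate of at most $\Lambda(1+V)$. Gronwall's inequality gives, forward and backward in time,
\begin{equation}
|\Delta V|\le C\Lambda\,(1+V),
\label{gron}
\end{equation}
where $C$ depends only on the duration and on an upper bound for $\Lambda$. The same holds in one dimension.

Orbits that graze a wall or hit a corner have measure zero. So do orbits with infinitely many collisions in a bounded time interval, by the usual argument \cite{CFS}. Indeed, those starting in a bounded set produce a set of collisions of finite flux measure. The collision map sends this set into itself while increasing the time, so it is null by Poincar\'e recurrence. From now on null sets are ignored.

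Let $\mathcal G$ be the set of volume-preserving bijections of phase space that send bounded sets to bounded sets. The map $P$ over one period of a drive belongs to $\mathcal G$. Our main result is the converse.

\textbf{(A)} \emph{For every $T\in\mathcal G$, bounded set $K$, integer $N\ge1$ and $\delta>0$, there is a drive such that}
\begin{equation}
\int_K|P^nz-T^nz|^2\,d\mu<\delta,\qquad n=1,\dots,N .
\label{main}
\end{equation}

The proof has six steps. We flatten the arcs, reverse time with an echo, control each degree of freedom separately, and then couple the two.

(i) We first reduce the problem to the rectangle. Write $T_m\to T$ if $T_m$ converges to $T$ in measure on bounded sets and, for each bounded $K$, the union of the sets $T_m(K)$ is bounded. If also $S_m\to S$, then $S_mT_m\to ST$. Indeed, $S_mT_m-ST_m$ tends to zero in measure because $T_m$ preserves $\mu$ and sends $K$ into a fixed bounded set. Also $ST_m$ tends to $ST$ in measure because, by Lusin's theorem, $S$ is continuous on a compact set that fills all but a small part of that bounded set. For the same reason, convergence is unaffected by volume-preserving changes of coordinates that respect bounded sets.

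Let $P_-$ be the map produced by slowly flattening the arcs, and $P_+$ the map produced by restoring them. Call a \emph{cycle} the map produced by a motion that obeys the bounds imposed on a drive and starts and ends with the rectangle at rest. The free motions $F_s$, $s\ge0$, are cycles. Let $\Sigma$ be the smallest subset of the class $\mathcal G$ of the rectangle that contains the cycles and is closed under limits.

The set $\Sigma$ is closed under composition. For a cycle $S$, the maps $T$ with $ST\in\Sigma$ form a closed set containing the cycles, and hence containing $\Sigma$. Repeating this with the other factor gives the claim. Similarly, the maps $T'$ for which (A) holds with $T=P_+T'P_-$ include the cycles, and they form a closed set by bounded convergence. Every $T$ has this form, so it suffices to prove that $\Sigma=\mathcal G$.

In the rectangle put $I_1=|V_x|/a$ and $I_2=u/l$, where $u=|V_y|$. Let $\theta_i\in\mathbb T=\mathbb R/\mathbb Z$ be the phase that grows at rate $I_i$ and vanishes when the particle hits the corresponding movable wall. The phase space is $X\times Y$, where $X$ and $Y$ are copies of $\mathbb T\times(0,\infty)$ with area $d\theta\,dI$. While $b(t)=0$, the two factors evolve independently. We drop the index when working in $Y$.

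(ii) We show that one weak pulse reverses all velocities. Let the upper wall be at $y=l/2+\epsilon h(t)$, with $h$ smooth and supported in $(-s,s)$. If $P_{\epsilon h}$ is the evolution from $-s$ to $s$, put $\Pi_{\epsilon h}=F_{-s}P_{\epsilon h}F_{-s}$. A free particle reaches the wall at the times $(k-\theta)/I$, and a collision at time $t$ changes $u$ by $-2\epsilon h'(t)$. So, uniformly on compact subsets of $Y$, the map $\Pi_{\epsilon h}$ gives $\Delta\theta=O(\epsilon)$ and
\begin{equation}
\Delta I=-\frac{2\epsilon}{l}\sum_{k\in\mathbb Z}h'\Big(\frac{k-\theta}{I}\Big)+O(\epsilon^2).
\label{kick}
\end{equation}

Take a smooth $\psi$ of compact support with $\psi(0)=1$. Let $h_m'$ be smooth, odd, and equal to $\psi(t/m)$ for $t\ge1/m$. Its primitive $h_m$ can be taken with compact support. For fixed $0<\theta<1$ and $I>0$, and for large $m$, the sum in Eq.~(\ref{kick}) is
\begin{equation}
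\sum_{k\ge0}\Big[\psi\Big(\frac{k+1-\theta}{mI}\Big)-\psi\Big(\frac{k+\theta}{mI}\Big)\Big].
\end{equation}
By the mean value theorem this is a Riemann sum for $(1-2\theta)\int_0^\infty\psi'\,dt=2\theta-1$. So it equals $2\theta-1+e_m(\theta,I)$, with $e_m\to0$ almost everywhere.

Now wait a long time $\tau$, apply this pulse with $\epsilon=l/2\tau$, and wait for a time $\tau$ again. The phase at the pulse is $\theta^*=\theta+\tau I$. Modulo one, the final phase is
\begin{align}
\theta'&=\theta^*+\tau I-2\theta^*-e_m(\theta^*,I)+O(1/\tau)\nonumber\\
&=-\theta-e_m(\theta^*,I)+O(1/\tau).
\end{align}
The free motion preserves area and $I$, so $e_m(\theta^*,I)$ tends to zero in measure, uniformly in $\tau$. Choose $\tau=\tau_m$ so large that the pulse is allowed, the last term is below $1/m$ for $1/m\le I\le m$, and $C\Lambda<1/m$ in Eq.~(\ref{gron}). Do the same with the side wall, with $\epsilon=a/2\tau$ and the same $\tau$.

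These cycles converge to the velocity reversal $\mathcal M:(\theta_i,I_i)\mapsto(-\theta_i,I_i)$. Therefore
\begin{equation}
\mathcal M\in\Sigma,\qquad F_{-s}=\mathcal MF_s\mathcal M\in\Sigma .
\end{equation}
In particular, every weak pulse $\Pi_{\epsilon h}$ belongs to $\Sigma$, and it acts on $Y$ alone. The principle is that of spin, plasma and beam echoes \cite{echo}. The sawtooth $2\theta-1$ makes the echo complete for all speeds at once.

(iii) Next we show that $\Sigma$ contains the time-one map of any smooth Hamiltonian $H$ with compact support in $Y$. Fix a large integer $m$, and let $\mathcal A$ be the annulus $1/m\le u\le m+1$. Let $h$ be supported in an open interval $J$ so short that a free particle with $u\le2m$ reaches the wall at most once during $J$. The particles that do so have canonical coordinates $t\in J$, the arrival time, and $E=u^2/2$. For small $\epsilon$, the other particles of $\mathcal A$ are unaffected.

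The true collision occurs at $t_c=t+\epsilon h(t_c)/u$, and the new coordinates are
\begin{equation}
u'=u-2\epsilon h'(t_c),\qquad t'=t_c+\epsilon h(t_c)/u' .
\end{equation}
Thus on $\mathcal A$ the pulse is smooth and equals, up to $O(\epsilon^2)$, the time-$\epsilon$ flow of the Hamiltonian $2uh(t)$. We multiply all these Hamiltonians by one cutoff in $u$, equal to one near $\mathcal A$ and supported in $1/2m<u<2m$.

Since $\partial_E=u^{-1}\partial_u$, the Poisson brackets on $\mathcal A$ are
\begin{equation}
\{h_1u^i,h_2u^j\}=(jh_1'h_2-ih_1h_2')\,u^{i+j-2}.
\end{equation}
Given $h$, take $h_1=t^2/2$ and $h_2=1$ near its support. Then $\{h_1u,h_2u\}$ equals $t$ there, and its bracket with $hu^j$ is $jhu^{j-2}$. Starting from $j=1$, we obtain $h(t)u^{1-2k}$ for all $h$ and all $k\ge0$. Finitely many charts $(t,E)$ cover $\mathcal A$. By a partition of unity and polynomial approximation in $u^{-2}$, the Lie algebra of the pulse Hamiltonians contains a function $\tilde H$ as close as we wish to $H$ in $C^2(\mathcal A)$.

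The Trotter formulas for sums and commutators \cite{AMR} approximate the time-one map of $\tilde H$ uniformly by a finite product of flows of pulse Hamiltonians. Every partial product is close to the flow of $\tilde H$ at some time in $[0,1]$. Along trajectories that stay inside $\mathcal A$, each factor is in turn approximated by a high power of a weak pulse, as in Euler's method. We obtain a product $Z_m\in\Sigma$ of arbitrarily weak pulses which, on $2/m\le u\le m$, is within $1/2m$ of the time-one map of $H$. There, each partial product is within $1/2m$ of the flow of $H$ at some time.

We must still exclude that a few slow particles are thrown to very high speeds. Let $H$ vanish for $u\ge r_0$, where $r_0\ge2$, and take $r_0\le r\le m$. The image $\Gamma_j$ of the circle $u=r$ under the first $j$ pulses lies in $|u-r|<1$. We claim that a particle starting below $\Gamma_0$ is below $\Gamma_j$ after $j$ pulses.

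On $\mathcal A$ each pulse is $C^1$-close to the identity, so it extends to a compactly supported homeomorphism of $Y$. This homeomorphism sends the region below $\Gamma_j$ onto the region below $\Gamma_{j+1}$, which gives the induction step for particles in $\mathcal A$. A particle with $u<1/m$ has $u<2/m$ after a weak pulse, by Eq.~(\ref{gron}), so it is also below $\Gamma_{j+1}$. Hence $Z_m$ sends $u\le r$ into $u\le r+1$, and $Z_m$ converges to the time-one map of $H$ in the sense of step (i).

(iv) It follows that $\Sigma$ contains every map of $\mathcal G$ that acts on $Y$ alone. Divide $Y$ into small squares. Two adjacent squares form a rectangle, which we fill with nested, centrally symmetric closed curves. A function of the enclosed area is a Hamiltonian, and we can choose it smooth, with compact support, and with period two on all but a small part of the rectangle. Its time-one map is a half-turn there. In the limit, $\Sigma$ contains a map that exchanges the two squares and fixes everything else. Products of such maps realize any permutation of finitely many squares.

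We now use the approximation theorem of Halmos \cite{Hal}, as is also done for densities in Ref.~\cite{KPS}. It says that every volume-preserving bijection of a cube is a limit in measure of permutations of the cells of finer and finer grids. How each cell is mapped onto its image does not matter, since the cells shrink. So $\Sigma$ contains the maps of $Y$ that are the identity outside a bounded set. A general element of $\mathcal G$ is a limit of these, because its restriction to a bounded set extends to a volume-preserving bijection of a larger bounded set. The same argument applies to $X$. We call these maps of $X$ or of $Y$ \emph{local}.

(v) The arcs provide the coupling. Take $b(t)=\epsilon h(t)$, with $h\ge0$ supported in $(-1,1)$, $h(0)=1$ and $h'(0)=0$. Let $G_\epsilon\in\Sigma$ be this cycle, preceded and followed by $F_{-1}$. The wall is at $y=l/2+\epsilon h(t)\gamma(x)+O(\epsilon^3)$, where $\gamma=1-4x^2/a^2$. By Eq.~(\ref{law}), a collision with it gives, to first order,
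\begin{equation}
\Delta V_x=2\epsilon uh\gamma',\qquad
\Delta u=-2\epsilon(h'\gamma+h\gamma'V_x).
\end{equation}
Consider a point whose free orbit avoids the corners during the pulse, which is almost every point. Uniformly near it, $G_\epsilon$ displaces points by $O(\epsilon)$, and $\Delta I_i=\epsilon D_i(z_X,z_Y)+o(\epsilon)$ with $D_i$ continuous there.

If $z_Y$ has one collision during the pulse, at $t=0$, then
\begin{equation}
D_1=-\frac{16u\,x\,{\rm sgn}V_x}{a^3},\qquad D_2=\frac{16\,xV_x}{la^2}.
\end{equation}
If $z_Y'$ has no collision during the pulse, both vanish. Hence, for $D=D_1$ or $D_2$, there are points of continuity at which
\begin{align}
\kappa={}&D(z_X,z_Y)-D(z_X',z_Y)\nonumber\\
&-D(z_X,z_Y')+D(z_X',z_Y')\ne0 .
\label{kappa}
\end{align}

To turn this small kick into a finite effect, we store an additional angle $\phi$ in the fine structure of $I_2$. Divide $Y\times\mathbb T$ into cubes of side $1/m$. Let $\mathcal J_m:Y\times\mathbb T\to Y$ be a measure-preserving bijection that sends the cube with lower corner $(\theta,I,\phi)=(i,j,k)/m$ onto the rectangle
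\begin{equation}
\Big[\frac im,\frac{i+1}m\Big)\times
\Big[\frac jm+\frac k{m^2},\frac jm+\frac{k+1}{m^2}\Big).
\end{equation}
Both sets have measure $m^{-3}$. The image of $(\theta,I,\phi)$ has coordinates within $1/m$ of $\theta$ and $I$. The fractional part of $m$ times its second coordinate is within $1/m$ of $\phi$.

We identify $Y\times\mathbb T$ with $Y$ through $\mathcal J_1$, so that each $\mathcal J_m$ becomes a local map. For $c>0$, the map $G_{c/m}$ changes $mI_2$ by $cD_2+o(1)$, while its displacement in $X\times Y$ is $O(1/m)$. Therefore $\mathcal J_m^{-1}G_{c/m}\mathcal J_m\in\Sigma$ converges almost everywhere, with $D=D_2$, to
\begin{equation}
(z_X,z_Y,\phi)\mapsto\big(z_X,z_Y,\phi+cD(z_X,z_Y)\big).
\label{gate}
\end{equation}
The speeds stay bounded by Eq.~(\ref{gron}), so this map belongs to $\Sigma$. Conjugation by $\phi\mapsto-\phi$ gives $c<0$ as well.

(vi) Let $\mathcal D$ be the set of functions $D$ for which the map (\ref{gate}) is in $\Sigma$ for every real $c$. It is a vector space containing $D_2$. It is closed under convergence in measure on bounded sets, and under composition with local maps of $X$ and $Y$. We claim that it contains the indicator of $A\times B$ for all bounded $A\subset X$ and $B\subset Y$.

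Take squares of area $|A|/k$ around $z_X,z_X'$, and squares of area $|B|/k$ around $z_Y,z_Y'$. Let $\sigma_X$ and $\sigma_Y$ exchange the two squares of each pair by translation. The function
\begin{equation}
D_2-D_2\circ\sigma_X-D_2\circ\sigma_Y+D_2\circ\sigma_X\sigma_Y
\end{equation}
lies in $\mathcal D$ and is supported on the four products of these squares. By Eq.~(\ref{kappa}), it equals $\kappa+o(1)$ on the product of the unprimed squares as $k\to\infty$.

Cut $A$ and $B$ into $k$ pieces of equal area. By local maps, move the unprimed squares onto one piece of $A$ and one piece of $B$, and move the primed squares into $I_i>k$. Add the $k^2$ functions so obtained. For $I_1,I_2\le k$, the sum is $\kappa+o(1)$ on $A\times B$ and zero elsewhere. This proves the claim.

With $c=1/2$ we obtain a map that acts only when $z_X\in A$, and then exchanges the two halves of $B\times\mathbb T$. This exchange is conjugate, by a local map, to the exchange of any two disjoint squares of area $|B|/2$ in $Y$. So we can exchange two squares of $Y$ conditionally on $z_X$ lying in a given square of $X$. Using $D_1$, the same holds with $X$ and $Y$ interchanged.

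These conditional exchanges generate all permutations of finitely many four-dimensional cells. The approximation argument of step (iv), now in four dimensions, gives $\Sigma=\mathcal G$ and completes the proof of (A). The use of local operations and a single coupling follows the pattern of universal quantum gates \cite{Bry}.

We now turn to the velocity. A \emph{monoenergetic ensemble} has one speed, and uniformly distributed positions and directions over the whole table. Let $V^{(n)}$ be the speed after $n$ periods and $\overline V_n$ its average.

\textbf{(B)} \emph{Choose distinct speeds $v_1,\dots,v_k>0$, any numbers $v_{i,n}\ge0$ for $1\le n\le N$, and $\delta>0$. There is one drive such that, for every $i$ and $n$, the monoenergetic ensemble launched at $v_i$ satisfies}
\begin{equation}
\big\langle(V^{(n)}-v_{i,n})^2\big\rangle<\delta^2 .
\end{equation}

For small $\eta$, let $S_i$ be the shell $v_i<V<(1+\eta)v_i$. We can find sets $S_{i,n}$, disjoint from each other and from the shells, that have the volume of $S_i$ and speeds within $\delta/4$ of $v_{i,n}$. Let $T$ permute $S_i,S_{i,1},\dots,S_{i,N}$ cyclically for each $i$, and apply (A).

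The shell $S_i$ is an average of the monoenergetic ensembles of speeds $\chi v_i$, $1<\chi<1+\eta$, with a weight proportional to $\chi\,d\chi$ for every $i$. So, if the approximation is good enough, there is one $\chi$ for which all these ensembles have root-mean-square errors below $\delta/2$. Slowing the drive by the factor $\chi$ keeps it admissible and divides all speeds by $\chi$. For small $\eta$ this proves (B).

Taking $v_{1,n}=0$, we obtain $\overline V_n<\delta$ for $n=1,\dots,N$, from any initial speed. We may also pick any critical velocity, and decelerate the chosen ensembles below it while accelerating those above it. So the separation seen in Refs.~\cite{LR,RL,LLL} can be realized with exact collisions, with any contrast and at any threshold.

The list of speeds in (B) cannot be replaced by the whole interval below a threshold. The set $V<V_c$ has the least average speed among all sets of its volume, so no drive decelerates it \cite{Gar}. For an ensemble of finite width, the best possible deceleration is the following.

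\textbf{(C)} \emph{Let the ensemble be uniform in the shell $V_0^2<V^2<(1+w)V_0^2$, with $0<w<1/6$, and put $\lambda=(6w)^{1/3}$. Let $V_N^*$ be the infimum over drives of $\max_{1\le n\le N}\overline V_n$. Then $V_1^*=\frac23\sqrt w\,V_0$, and}
\begin{equation}
\frac{3\lambda}4-\frac{\lambda^2}{4(1-\lambda)}
\le\lim_{N\to\infty}\frac{V_N^*}{V_0}
\le\frac{3\lambda}4\sqrt{1+w}.
\label{plateau}
\end{equation}

Set $V_0=1$ and normalize $\mu$ so that its distribution in speed is $2V\,dV$. The shell $S$ then has volume $w$. Its image cannot have a lower average speed than the set $V^2<w$, and exchanging these two sets is an element of $\mathcal G$. With (A) this gives $V_1^*$. The limit in Eq.~(\ref{plateau}) exists because $V_N^*$ does not decrease with $N$.

For the lower bound, let $f$ be the indicator of $S$, and for $0<r<1$ put
\begin{equation}
\rho=(1-r)\sum_{n\ge0}r^nf\circ P^{-n}.
\end{equation}
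Then $\int\rho\,d\mu=w$ and $\rho-(1-r)f=r\rho\circ P^{-1}$. Taking squared $L^2$ norms gives
\begin{equation}
2\int_S\rho\,d\mu=(1+r)\int\rho^2d\mu+(1-r)w\ge2r\int\rho^2d\mu .
\end{equation}
This expresses the fact that particles must return to the shell. With $\hat V=\min(V,1)$, it follows that
\begin{align}
\int(\hat V-\lambda)\rho\,d\mu
&\ge\int_{V<\lambda}\big[r(1-\lambda)\rho^2-(\lambda-V)\rho\big]d\mu\nonumber\\
&\ge-\frac{\lambda^4}{24r(1-\lambda)},
\end{align}
where we minimized over $\rho$ pointwise. On the other hand,
\begin{equation}
\frac1w\int\hat V\rho\,d\mu\le(1-r)+r^{N+1}+\max_{1\le n\le N}\overline V_n .
\end{equation}
Taking $r=1-N^{-1/2}$ and using $\lambda^3=6w$ gives the lower bound.

For the upper bound, put $\rho_0=(\lambda-V)/2$ for $V<\lambda$. Its integral is $\lambda^3/6=w$. Divide the set $V<\lambda$ into thin shells $K_i$, and divide $S$ into sets $S_i$ of volume $\int_{K_i}\rho_0\,d\mu$. On $K_i\cup S_i$, let $T$ be isomorphic to a baker's map whose two strips are $K_i$ and $S_i$.

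For every $n\ge1$, a particle from $S_i$ is then back in $S_i$ with probability $\mu(S_i)/\mu(K_i\cup S_i)$, which is at most the average of $\rho_0$ on $K_i$. Otherwise it is in $K_i$. As the shells become thin, the resulting bound on the average speed tends to
\begin{equation}
\frac1w\int_{V<\lambda}\rho_0\big(V+\sqrt{1+w}\,\rho_0\big)d\mu
=\frac\lambda2+\frac\lambda4\sqrt{1+w}.
\end{equation}
Statement (A) now completes the proof of (C). For a narrow ensemble, a single drop can reach a velocity of order $w^{1/2}V_0$, whereas the lowest long-lived plateau is $\frac34(6w)^{1/3}V_0$ to leading order.

Finally, we consider harmonic motion. Keep $a$ and $b$ fixed and put $l(t)=l+2\epsilon\sin\omega t$, so that each arc oscillates rigidly with velocity $B_0\cos\omega t$, where $B_0=\epsilon\omega$. The orbit along the axis has flights of length $L=l+2b$, and it is in phase with the walls at the speeds
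\begin{equation}
V_k=\frac{\omega L}{2\pi k},\qquad k=1,2,\dots
\end{equation}

\textbf{(D)} \emph{Suppose that $L<2R$ and $L\ne R$. Let the initial phase-space density be a function $f(V)$ that vanishes for $V<V_k$, is Lipschitz with bounded support on $[V_k,\infty)$, and has $f(V_k)>0$. There is $c>0$ such that, for all sufficiently large $N$,}
\begin{equation}
\limsup_{\epsilon\to0}\frac{\overline V_N-\overline V_0}{\epsilon^2}\le-cN^{3/2}.
\label{harm}
\end{equation}

The table of Ref.~\cite{LLL} has $L=1.02$ and $R=3.13$, so it is covered. With $\omega=1$ it has $V_1\approx0.16$, below the value $V_r=1.2$ found there.

To prove (D), put $t_N=2\pi N/\omega$ and $d\mu=V\,dV\,d\nu$, where $\nu$ is the measure on positions and directions. Let $s_1<s_2<\dots$ be the path lengths at which an orbit of the static table meets the arcs. Put $c_j=\cos\alpha_j\cos\varphi_j$, where $\alpha_j$ is the angle of incidence and $\varphi_j\in[0,\pi/2]$ is the angle between the normal and the axis. If this orbit has no singular collision up to time $t_N$, and no collision at $0$ or $t_N$, Eq.~(\ref{law}) gives, locally uniformly,
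\begin{equation}
\frac{\Delta V}{\epsilon}\to W=-2\omega\sum_{s_j<Vt_N}c_j\cos\frac{\omega s_j}{V}.
\label{W}
\end{equation}
By Eq.~(\ref{gron}), $\Delta V/\epsilon$ is bounded on bounded sets for fixed $N$.

The integral of the function $\int_V^\infty f(v)\,dv$ over phase space is unchanged by the motion. This gives the exact identity
\begin{equation}
\int f\,\Delta V\,d\mu=-\int d\mu\int_V^{V+\Delta V}[f(v)-f(V)]\,dv ,
\label{fd}
\end{equation}
which is a form of the relation between drift and diffusion in energy \cite{Jar}. Write $f$ as a step of height $f(V_k)$ at $V_k$ plus a Lipschitz function that is constant outside an interval $[V_k,\tilde V]$.

The step contributes $-f(V_k)|V+\Delta V-V_k|$ for the particles that cross $V_k$, and nothing for the others. For this part we substitute $V=V_k+\epsilon y$ and use Fatou's lemma. For the Lipschitz part we use bounded convergence. The left side of Eq.~(\ref{harm}) is then at most
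\begin{equation}
-\frac{V_kf(V_k)}2\int W^2\big|_{V=V_k}d\nu
+C\int_{V_k/2<V<2\tilde V}W^2d\mu .
\label{two}
\end{equation}
Here and below the constants do not depend on $N$.

The second term is $O(N\log N)$, whatever the static dynamics may be. Let $\bm e$ be the direction of motion, and measure $\bm r$ from the center. The bounded quantity $\bm r\cdot\bm e$ grows at unit rate with path length and drops by $2(\bm r\cdot\bm n)\cos\alpha$ at each collision. By convexity, $\bm r\cdot\bm n$ has a positive lower bound. So the sum of the $c_j$ over any unit interval of path length is bounded.

Expand $W^2$ and integrate over $V$. An integration by parts in the variable $1/V$ bounds the term $(i,j)$ by $Cc_ic_j/(1+|s_i-s_j|)$. The path length is $O(N)$, so these terms add up to $O(N\log N)$.

For the first term we keep only the orbits near the axis. Let $\xi$ be the arc length from the apex and $p$ the tangential component of $\bm e$. The static map $(\xi,p)\mapsto(\xi',p')$ from one arc to the other is analytic, odd and area-preserving. Its linear part is a rotation by an angle $\sigma$ with $\cos\sigma=1-L/R$. Our assumptions give $e^{4i\sigma}\ne1$.

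The Birkhoff normal form \cite{SM} therefore provides a function $Q$, comparable to $\xi^2+p^2$, that changes by $O(Q^3)$ per collision. For a small fixed $\eta$, orbits starting in $Q<\eta N^{-1/2}$ remain in $Q<2\eta N^{-1/2}$ for $2N$ collisions.

The length $\ell$ of a flight satisfies $d\ell=p'd\xi'-p\,d\xi$. The differential of $\ell-(p'\xi'-p\xi)/2$ is thus half the change of the form $p\,d\xi-\xi\,dp$. Linear area-preserving maps preserve this form, and our map has no quadratic terms. Hence
\begin{equation}
\ell=L+\tfrac12(p'\xi'-p\xi)+O(Q^2).
\end{equation}
The middle term telescopes along the orbit, so for $j\le2N$,
\begin{equation}
s_j=s_1+(j-1)L+O(\eta^2+N^{-1/2}).
\end{equation}

Take $0<s_1<L/10k$. For small $\eta$ and large $N$, each of the roughly $N/k$ terms of Eq.~(\ref{W}) at $V=V_k$ has $c_j\cos(\omega s_j/V_k)>1/2$. So $|W|$ is at least a constant times $N$. Since $d\nu=d\xi\,dp\,ds_1$, these orbits have measure of order $N^{-1/2}$. The first term of Eq.~(\ref{two}) is therefore below a negative constant times $N^{3/2}$, and (D) follows. The few orbits that remain close to the stable orbit outweigh all the rest of phase space.

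To conclude, we have proved that a stadium billiard with exact elastic collisions can decelerate a monoenergetic ensemble by any factor, and we have found the lowest plateau for an ensemble of small finite width. In (A)--(C) the static shape entered only through the maps $P_\pm$. These results therefore extend to any table whose allowed motions can deform it into a rectangle, act there as above, and obey Eq.~(\ref{gron}).

The drives in (A)--(C) depend on the ensemble and on $N$, their periods may be very long, and the speed is read at the end of each period. Statement (D) confirms, for harmonic motion, the role that Ref.~\cite{LLL} proposed for orbits lingering near stability islands. It is an effect of second order in the amplitude, and it does not account for the size of the decay seen in the fixed boundary simulations. Whether a single harmonic can produce a large decay with truly moving walls remains open.

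\end{document}
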